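\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large On the identification of the Fedosov star-product\\ of Wick type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Karabegov's theorem that the Bordemann--Waldmann
star-product on a K\"ahler manifold is the star-product with separation of
variables attached to the undeformed K\"ahler form. The identification is
made in a single fibre of the bundle of Wick algebras. It uses two facts about
flat sections: their linear part is the differential of their symbol, and
their values are dense in the fibre.
\end{abstract}

\noindent{\bf Introduction}
\medskip

Throughout, $\nu$ is a formal parameter. A formal function or form is a
Laurent series in $\nu$, with finitely many negative powers, whose
coefficients are smooth complex functions or forms. Repeated indices are
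summed.

A star-product on a Poisson manifold [1] is an associative product
$f\ast h=\sum_{s\ge0}\nu^sC_s(f,h)$ of formal functions with unit $1$, where
the $C_s$ are bidifferential operators, $C_0(f,h)=fh$, and
$C_1(f,h)-C_1(h,f)=i\{f,h\}$. Every symplectic manifold carries such a product
[5,6].

On a K\"ahler manifold $(M,\omega_{-1})$ there are star-products adapted to
the complex structure, those with separation of variables. Karabegov [8]
classified them by formal deformations $\omega$ of $(1/\nu)\omega_{-1}$.
Bordemann and Waldmann [2] obtained one of them by Fedosov's method, and
Karabegov [9] proved that for their product $\omega=(1/\nu)\omega_{-1}$.

The proof in [9] introduces a Fock bundle, a connection on it with scalar
curvature, and an auxiliary product on its sections. Neumaier [10], working
with the holomorphic and antiholomorphic parts of Fedosov's operators,
extended the theorem to Fedosov connections depending on a closed
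$(1,1)$-form. Chan, Leung and Li [3, Theorem 2.26] proved its analogue for
differently normalized connections, built from Kapranov's $L_\infty$
structure. For those connections they find by iteration the antiholomorphic
part of the flat section attached to a derivative of the K\"ahler potential;
see also [4, Section 2.2].

In this letter we argue in the opposite direction. We start from a potential
$\Phi$ of the {\it unknown} form $\omega$. The rule for multiplying by
$\partial\Phi/\partial z^k$ is then known in advance. By density, this rule is
an identity on a whole fibre of the Wick bundle. Substituting a linear fibre
coordinate into it gives $\omega$. No auxiliary bundle or product is needed,
no flat section is computed beyond its linear term, and no calculation with
Christoffel symbols or curvature is made.

We quote only the two results needed to state the theorem, namely the
classification from [8] and the construction from [2]. Our three lemmas are
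elementary and are proved in full, but they are not new. Lemma 1 is due to
Bordemann and Waldmann [2, Lemmas 4.5, 4.6 and Theorem 4.7], and we phrase it
with the one-sided ideals used in [9]. Lemma 2 has a counterpart for the Fock
bundle in [9]. Lemma 3 is a standard property of Fedosov connections (compare
their local triviality in [7]). What we believe to be new is the deduction of
the theorem from them in Section 4. Signs and normalizations are those of [9],
and numbered statements are cited from the arXiv versions.

\bigskip
\noindent{\bf 1. Star-products with separation of variables and their forms}
\medskip

In holomorphic coordinates write $\omega_{-1}=ig_{kl}\,dz^k\wedge d\bar z^l$,
and let $(g^{lk})$ be the inverse of $(g_{kl})$. A star-product restricts to
every open set $U\subset M$. It has {\it separation of variables} if, on every
$U$,
\[
a\ast f=af,\qquad f\ast b=fb
\]
for all holomorphic $a$, antiholomorphic $b$ and smooth $f$.

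A {\it formal deformation} of $(1/\nu)\omega_{-1}$ is a closed formal
$(1,1)$-form $\omega=(1/\nu)\omega_{-1}+\omega_0+\nu\omega_1+\cdots$. It is
{\it trivial} if $\omega_s=0$ for all $s\ge0$.

The classification in [8] is a bijection $\ast\mapsto\omega$ from the
star-products with separation of variables on $(M,\omega_{-1})$ onto the
formal deformations. Under this bijection, every point has a chart $U$ with a
formal function $\Phi=(1/\nu)\Phi_{-1}+\Phi_0+\cdots$ such that
$\omega=i\partial\bar\partial\Phi$ and
\begin{equation}\label{K}
\frac{\partial\Phi}{\partial z^k}\ast f
=\frac{\partial\Phi}{\partial z^k}\,f+\frac{\partial f}{\partial z^k}
\end{equation}
for all $k$ and all formal functions $f$ on $U$.

\bigskip
\noindent{\bf 2. The bundle of Wick algebras}
\medskip

Let $\zeta^k,\bar\zeta^l$ be the fibre coordinates on the tangent bundle
induced by a chart. For $x\in M$, let $W_x={\bf C}[[\nu,\zeta,\bar\zeta]]$,
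with the Wick product
\[
v\circ w=\sum_{s\ge0}\frac{\nu^s}{s!}\,g^{l_1k_1}\cdots g^{l_sk_s}\,
\frac{\partial^sv}{\partial\bar\zeta^{l_1}\cdots\partial\bar\zeta^{l_s}}\,
\frac{\partial^sw}{\partial\zeta^{k_1}\cdots\partial\zeta^{k_s}}.
\]
In particular,
\begin{equation}\label{lin}
v\circ(g_{jl}\zeta^j)=g_{jl}\zeta^jv+\nu\,\frac{\partial v}{\partial\bar\zeta^l}.
\end{equation}
Give $\zeta^k$ and $\bar\zeta^l$ degree $1$ and $\nu$ degree $2$. The Wick
product respects this {\it total degree}. We write $w^{(q)}$ for the part of
$w$ of total degree $q$.

The algebras $W_x$ form a bundle over $M$. Let ${\cal W}$ be its space of
sections and ${\cal W}\otimes\Lambda$ the algebra of differential forms with
values in it. Commutators are graded by the form degree, and they are always
divisible by $\nu$. Put $\Pi w=w|_{\zeta=\bar\zeta=0}$.

The K\"ahler connection $\nabla$ acts on ${\cal W}\otimes\Lambda$. It
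preserves the degrees in $\zeta$ and in $\bar\zeta$ separately and equals $d$
on scalar forms, so $\Pi\nabla=d\,\Pi$. Fedosov's operators are
\[
\delta=dz^k\wedge\frac{\partial}{\partial\zeta^k}
+d\bar z^l\wedge\frac{\partial}{\partial\bar\zeta^l},\qquad
\delta^{-1}=\frac1m\Bigl(\zeta^k\iota_{\partial/\partial z^k}
+\bar\zeta^l\iota_{\partial/\partial\bar z^l}\Bigr).
\]
Here $m$ is the degree in $\zeta,\bar\zeta$ plus the form degree of the term
acted on, and $\delta^{-1}=0$ when $m=0$.

Let $J'\subset{\cal W}\otimes\Lambda$ consist of the elements in which every
term contains some $\zeta^k$. Define $J''$ likewise with $\bar\zeta^l$. The
Wick product never differentiates its left factor in $\zeta$ or its right
factor in $\bar\zeta$. Hence $J'$ is a right ideal and $J''$ is a left ideal.
Both are preserved by $\nabla$ and $\delta^{-1}$ and annihilated by $\Pi$.

\bigskip
\noindent{\bf 3. The star-product of Bordemann and Waldmann}
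\medskip

The construction is as follows [2, Theorems 4.2 and 4.3]. The curvature of
$\nabla$ is $(1/\nu)[R,\cdot\,]$, where $R=R_{kl}\zeta^k\bar\zeta^l$ and the
$R_{kl}$ are the scalar curvature two-forms of the metric. Define a one-form
$r=\sum_{q\ge3}r^{(q)}$ by
\begin{equation}\label{r}
r^{(3)}=\delta^{-1}R,\qquad
r^{(q+1)}=\delta^{-1}\Bigl(\nabla r^{(q)}
+\frac1\nu\sum_{\substack{i+j=q+2\\ i,j\ge3}}r^{(i)}\circ r^{(j)}\Bigr).
\end{equation}
Then $\delta r=R+\nabla r+(1/\nu)\,r\circ r$, and
\[
D=-\delta+\nabla+(1/\nu)[r,\cdot\,]
\]
is a flat connection and a derivation of $\circ$. For each
$f\in C^\infty(M)[[\nu]]$ there is a unique $\tau f\in{\cal W}$ with
$D\tau f=0$ and $\Pi\tau f=f$. The map $\tau$ is ${\bf C}[[\nu]]$-linear. For
$f\in C^\infty(M)$ it is given by $(\tau f)^{(0)}=f$ and
\begin{equation}\label{tau}
(\tau f)^{(q+1)}=\delta^{-1}\Bigl(\nabla(\tau f)^{(q)}
+\frac1\nu\sum_{\substack{i+j=q+2\\ i\ge3,\ j\ge1}}
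[r^{(i)},(\tau f)^{(j)}]\Bigr).
\end{equation}
The formula $f\ast h=\Pi(\tau f\circ\tau h)$, extended linearly to Laurent
series, defines a star-product on $(M,\omega_{-1})$, and
$\tau(f\ast h)=\tau f\circ\tau h$. This is the {\it Fedosov star-product of
Wick type}. The construction is local, so all of this holds on any chart $U$.

\medskip
{\bf Lemma 1.} {\it We have $r\in J'\cap J''$, and $\ast$ has separation of
variables.}

\smallskip
{\it Proof.} The space $J'\cap J''$ contains $R$ and is closed under $\circ$,
$\nabla$ and $\delta^{-1}$. By (\ref{r}) and induction it contains $r$.

If $a$ is holomorphic, then
$(\tau a)^{(1)}=(\partial a/\partial z^k)\zeta^k\in J'$. Since $r\in J'$ and
$J'$ is closed under commutators, (\ref{tau}) gives $(\tau a)^{(q)}\in J'$ for
all $q\ge1$. Therefore $(\tau a-a)\circ\tau f\in J'$, and applying $\Pi$ gives
$a\ast f=af$. The same argument with $J''$ gives $f\ast b=fb$ for
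antiholomorphic $b$. $\Box$

\medskip
{\bf Lemma 2.} {\it For every $f\in C^\infty(U)[[\nu]]$,}
\[
\Pi\,\frac{\partial(\tau f)}{\partial\zeta^k}=\frac{\partial f}{\partial z^k},
\qquad
\Pi\,\frac{\partial(\tau f)}{\partial\bar\zeta^l}
=\frac{\partial f}{\partial\bar z^l}.
\]

{\it Proof.} By Lemma 1, $r\circ\tau f\in J'$ and $\tau f\circ r\in J''$, so
$\Pi[r,\tau f]=0$. Applying $\Pi$ to $D\tau f=0$ leaves
$\Pi\delta\tau f=\Pi\nabla\tau f=df$. $\Box$

\bigskip
\noindent{\bf 4. Evaluation at a point}
\medskip

Fix a point $x$ and a chart $U$ centred at $x$. Let $\tau_xf\in W_x$ be the
value of $\tau f$ at $x$.

\medskip
{\bf Lemma 3.} {\it For every $w\in W_x$ and every $N$ there is an
$f\in C^\infty(U)[[\nu]]$ such that all terms of $w-\tau_xf$ have total degree
at least $N$.}

\smallskip
{\it Proof.} The image of $\tau_x$ is a ${\bf C}[[\nu]]$-subalgebra of $W_x$
containing $1$. By (\ref{tau}), the lowest-degree parts of $\tau_xz^k$ and
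$\tau_x\bar z^l$ are $\zeta^k$ and $\bar\zeta^l$. A monomial
$\nu^s\zeta^{k_1}\cdots\zeta^{k_p}\bar\zeta^{l_1}\cdots\bar\zeta^{l_q}$ equals
the Wick product of its factors in the order written. So every monomial is the
lowest-degree part of an element of the image. Subtracting linear combinations
of these elements from $w$ removes its terms of degree $0,1,\dots,N-1$ in
turn. $\Box$

\medskip
By Lemma 1, the product $\ast$ corresponds to some formal deformation
$\omega$, which we now determine. Take $U$ and $\Phi$ as in (\ref{K}), fix
$k$, and put $u=\nu\,\partial\Phi/\partial z^k\in C^\infty(U)[[\nu]]$. Then
$u\ast f=uf+\nu\,\partial f/\partial z^k$. By Lemma 2, the value of this
equality at $x$ reads
\begin{equation}\label{key}
\Pi(\tau_xu\circ w)=u(x)\,\Pi w+\nu\,\Pi\,\frac{\partial w}{\partial\zeta^k},
\end{equation}
where $w=\tau_xf$.

Both sides of (\ref{key}) are linear in $w\in W_x$, and both are divisible by
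$\nu^N$ when all terms of $w$ have total degree at least $2N$. By Lemma 3,
(\ref{key}) therefore holds modulo every power of $\nu$ for an arbitrary
$w\in W_x$. Hence it holds for {\it all} $w\in W_x$.

Take $w=g_{jl}(x)\zeta^j$. By (\ref{lin}) and Lemma 2, the left side of
(\ref{key}) is $\nu\,(\partial u/\partial\bar z^l)(x)$. The right side is
$\nu g_{kl}(x)$. Thus
\[
\frac{\partial^2\Phi}{\partial z^k\partial\bar z^l}(x)=\frac1\nu\,g_{kl}(x).
\]
Since $\omega=i\partial\bar\partial\Phi$ and $x$ is arbitrary, this proves
the main result of [9].

\medskip
{\bf Theorem.} {\it On every K\"ahler manifold $(M,\omega_{-1})$ the Fedosov
star-product of Wick type has separation of variables, and the formal
deformation that classifies it is the trivial one,
$\omega=(1/\nu)\omega_{-1}$.}

\medskip
{\it Remark.} The same substitution gives Neumaier's extension of the theorem.
Let $\Omega=\Omega_{kl}\,dz^k\wedge d\bar z^l$ be a closed formal $(1,1)$-form
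containing only positive powers of $\nu$. By [10, Theorems 3.1 and 3.2], the
construction of Section 3 can be carried out with the equation
\begin{equation}\label{Om}
\delta r=R+\Omega+\nabla r+(1/\nu)\,r\circ r,
\end{equation}
by adding $\delta^{-1}\Omega^{(q)}$ to the formula for $r^{(q+1)}$, $q\ge2$.
Lemma 3 is unaffected. Enlarge $J'$ and $J''$ by admitting $dz^k$ in place of
$\zeta^k$ and $d\bar z^l$ in place of $\bar\zeta^l$. The enlarged ideals
contain $\Omega$ and have the same $0$-forms as before, so the proof of Lemma 1
applies to them. Thus $\ast$ has separation of variables. Moreover, in
$r=r'_k\,dz^k+r''_l\,d\bar z^l$ every term of $r'_k$ contains a $\bar\zeta$
and every term of $r''_l$ contains a $\zeta$.

Put $p_k=g_{kl}\bar\zeta^l-r'_k$ and $q_l=g_{kl}\zeta^k+r''_l$. The equation
$\Pi D\tau f=0$ now says that
\[
\Pi(p_k\circ\tau f)=\nu\,\frac{\partial f}{\partial z^k},\qquad
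\Pi(\tau f\circ q_l)=\nu\,\frac{\partial f}{\partial\bar z^l}.
\]
So (\ref{key}) holds with last term $\Pi(p_k\circ w)$, and $w=q_l(x)$ gives
\[
\nu\,\frac{\partial u}{\partial\bar z^l}=\Pi(p_k\circ q_l)
=\nu g_{kl}
+\nu\,\Pi\Bigl(\frac{\partial r''_l}{\partial\zeta^k}
-\frac{\partial r'_k}{\partial\bar\zeta^l}\Bigr)-\Pi(r'_k\circ r''_l).
\]
Apply $\Pi$ to the $dz^k\wedge d\bar z^l$ component of (\ref{Om}). Since
$\Pi R$, $\Pi\nabla r$ and $\Pi(r''_l\circ r'_k)$ vanish, the last two terms
above add up to $\nu\Omega_{kl}$. Hence $\omega=(1/\nu)(\omega_{-1}+i\Omega)$.

\bigskip
\noindent{\bf References}
\medskip

\noindent 1. Bayen, F., Flato, M., Fronsdal, C., Lichnerowicz, A. and
Sternheimer, D.: Deformation theory and quantization I, {\it Ann. Phys.}
{\bf 111} (1978), 61--110.

\noindent 2. Bordemann, M. and Waldmann, S.: A Fedosov star product of Wick
type for K\"ahler manifolds, {\it Lett. Math. Phys.} {\bf 41} (1997),
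243--253; arXiv:q-alg/9605012.

\noindent 3. Chan, K., Leung, N. C. and Li, Q.: Kapranov's $L_\infty$
structures, Fedosov's star products, and one-loop exact BV quantizations on
K\"ahler manifolds, arXiv:2008.07057.

\noindent 4. Chan, K., Leung, N. C. and Li, Q.: Quantizable functions on
K\"ahler manifolds and non-formal quantization, arXiv:2210.02008.

\noindent 5. De Wilde, M. and Lecomte, P. B. A.: Existence of star-products
and of formal deformations of the Poisson Lie algebra of arbitrary symplectic
manifolds, {\it Lett. Math. Phys.} {\bf 7} (1983), 487--496.

\noindent 6. Fedosov, B. V.: A simple geometrical construction of deformation
quantization, {\it J. Differential Geom.} {\bf 40} (1994), 213--238.

\noindent 7. Fedosov, B. V.: {\it Deformation Quantization and Index Theory},
Akademie-Verlag, Berlin, 1996.

\noindent 8. Karabegov, A. V.: Deformation quantizations with separation of
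variables on a K\"ahler manifold, {\it Comm. Math. Phys.} {\bf 180} (1996),
745--755.

\noindent 9. Karabegov, A. V.: On Fedosov's approach to deformation
quantization with separation of variables, arXiv:math/9903031.

\noindent 10. Neumaier, N.: Universality of Fedosov's construction for star
products of Wick type on pseudo-K\"ahler manifolds, {\it Rep. Math. Phys.}
{\bf 52} (2003), 43--80; arXiv:math/0204031.

\end{document}
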